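# Power-law amplitude distributions in free-fermion eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beugeling, Bäcker, Moessner and Haque conjectured that the real-space amplitudes of integrable many-body eigenstates acquire a power-law distribution in large systems. We prove this for free fermions on an open chain, with or without a weak smooth potential. For all but a superpolynomially small fraction of the eigenstates, the rescaled amplitudes follow $P(z)\propto z^{-2}$ on an expanding window around $z=1$. We determine the prefactor, and the crossover away from the power law over the whole range $L^{-1/2+\varepsilon}\le z\le L^{1/\varepsilon}$. We also obtain the participation entropies of order $0<q<1$ up to $o(1)$. The results hold for individual eigenstates of a fixed Hamiltonian, with no random-matrix assumption.

## I. Introduction

In a chaotic many-body system, the amplitudes of a mid-spectrum eigenstate are expected to be Gaussian. For integrable systems, Ref. [1] found broad distributions and conjectured that they tend to power laws. For free fermions, its argument treated the Slater matrix as having independent entries and invoked the central limit theorem for log-determinants [2]. It suggested the exponent $-2$, provided that an unknown shift cancels a divergent term.

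Exact results have since been obtained for *random* Slater determinants. Their squared amplitudes are products of independent Beta variables [3], whose local limit theorems and precise deviations are known [4]. Collura *et al.* found logarithmic corrections to their participation entropies [5]. Lami recently formulated the resulting "fermionic Porter–Thomas" law and studied its emergence in random circuits [6]. These exact laws rely on rotational invariance, which a lattice eigenstate lacks. Work on submatrices of the Fourier matrix and other deterministic frames [7] addresses spectral densities, which do not resolve a determinant up to a constant factor.

Even a log-normal limit theorem for the true Slater matrix would leave the conjecture open. Amplitudes of order one are polynomially rare, and the power law concerns bins of fixed width in $\log z$, whereas the distribution has width $\sqrt{\log L}$. The Clifford states of Ref. [6] illustrate the difference: their nonzero probabilities are asymptotically log-normal, yet are all powers of two.

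Here we count the amplitudes in such bins with relative error $o(1)$, for actual eigenstates of the chain. This proves the free-fermion case of the conjecture. The bosonic and interacting cases remain open.

Section II states the results. Section III analyzes an exact factorization of the amplitudes, and Sec. IV derives the distribution from it. Section V lists open problems. The appendices contain the martingale estimates and the verification for the chain.

## II. Free-fermion eigenstates

### A. Model

We consider $N$ fermions with

$$
H=\sum_{j=1}^{L-1}(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j)+\sum_{j=1}^LV_jc_j^\dagger c_j,\qquad V_j=\frac{U(j/L)}{L},
$$

where $U$ is a fixed Lipschitz function, possibly zero. The filling $\nu=N/L$ stays in a compact subinterval of $(0,1)$.

Let $\phi_\kappa$ be the real normalized orbitals. We use the Slater eigenstates, labeled by sets $K$ of $N$ orbitals. Such a state has the correlation matrix $G=\sum_{\kappa\in K}\phi_\kappa\phi_\kappa^T$, a projector of rank $N$. Its amplitude on a set $S$ of occupied sites satisfies $|\psi_S|^2=\det G_S$, where $G_S$ is the principal submatrix.

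As in Ref. [1], put $z=\sqrt D\,|\psi_S|$ with $D=\binom LN$. The symbols $\langle\cdot\rangle$ and $\mathrm{Prob}$ refer to uniformly chosen $S$ in one eigenstate.

### B. Amplitude distribution

Define

$$
\Psi_n(q)=n^{-q(q-1)}\prod_{r=1}^n\Big(\frac2r\Big)^q\frac{\Gamma(r/2+q)}{\Gamma(r/2)},\qquad \Psi=\lim_{n\to\infty}\Psi_n .
$$

The $r$th factor is $\exp[q(q-1)/r+O(r^{-2})]$, so the limit is locally uniform and nonzero for $\mathrm{Re}\,q>-1/2$. At $q=1/2$ the Gamma functions telescope, giving $\Psi(1/2)=(2/\pi)^{1/4}$. Set

$$
P_\Lambda(z)=\Psi\Big(\frac12+\frac{\log z}{\Lambda}\Big)\frac{e^{-\Lambda/4}}{\sqrt{\pi\Lambda}}\;\frac{e^{-(\log z)^2/\Lambda}}{z^2}.
$$

**Theorem 1.** *Let $\mathcal I=\sum_{j,\kappa}\phi_\kappa(j)^4$, which is bounded and tends to $3/2$ when $U=0$. Let*

$$
\Lambda=\log\frac{N(L-N)}{L}+\frac{\mathcal I-3}{2}.\tag{1}
$$

*Fix $0<\varepsilon<1/2$, $\beta>1$ and $n>0$. All but a fraction $L^{-n}$ of the eigenstates satisfy, uniformly as $L\to\infty$,*

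$$
\mathrm{Prob}(z_0\le z\le\beta z_0)=(1+o(1))\int_{z_0}^{\beta z_0}P_\Lambda(z)\,dz\tag{2}
$$

*for $z_0=e^{(q-1/2)\Lambda}$ with $\varepsilon\le q\le1/\varepsilon$, and*

$$
\langle z^{2q}\rangle=(1+o(1))\,\Psi(q)\,e^{q(q-1)\Lambda}\qquad(\varepsilon\le q\le1).\tag{3}
$$

For $|\log z|=o(\sqrt{\log L})$, Eq. (2) is a pure power law. For the clean chain it reads

$$
P(z)\simeq\frac{(2/\pi)^{1/4}\,e^{3/16}}{[\nu(1-\nu)L]^{1/4}\sqrt{\pi\log L}}\;\frac1{z^2}.
$$

Farther out, the local exponent is $-2-2\log z/\Lambda+o(1)$. The power law is therefore an intermediate regime, as the normalization $\langle z^2\rangle=1$ requires.

Since $n$ is arbitrary, Eq. (2) also holds for amplitudes pooled over any energy window containing at least an inverse-polynomial fraction of the states. Equation (3) gives the Rényi participation entropies

$$
S_q=\log D-q\Lambda+\frac{\log\Psi(q)}{1-q}+o(1),\qquad0<q<1 .
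$$

Some exceptional states must be excluded. For $U=0$ and even $L$, filling all reflection-odd orbitals gives a state of energy $-1$ whose nonzero amplitudes all have the same modulus.

### C. A criterion for individual states

Let $G$ be any real projector of rank $N$, and write $v=\nu(1-\nu)$. Define

$$
B_{jl}=\frac{G_{jl}^2}{v}\ \ (j\ne l),\qquad B_{jj}=0,\qquad u=\sum_j\frac{(G_{jj}-\nu)^2}{v},\qquad t=\operatorname{tr}B^2 .
$$

Let $J$ be the all-ones matrix. For fixed $a_0,c_0>0$, call $G$ *flat* if

$$
\max_{j,l}|(G-\nu\mathbb 1)_{jl}|\le\frac{(\log L)^{a_0}}{\sqrt L},\qquad\|B-J/L\|\le L^{-c_0}.\tag{4}
$$

**Theorem 2.** *Equations (2) and (3) hold uniformly over all flat $G$, with*

$$
\Lambda=\log\frac{N(L-N)}L+\frac u2+\frac t4-\frac74 .\tag{5}
$$

Appendix B shows that all but a fraction $L^{-n}$ of the eigenstates are flat, and that for them (5) agrees with (1) up to a negative power of $L$. Theorem 1 thus follows from Theorem 2, which we now prove.

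## III. Structure of the many-body coefficients

### A. Removing particles one at a time

Choose a site $i$, replace $G$ by

$$
G'_{jl}=G_{jl}-\frac{G_{ji}G_{il}}{G_{ii}},\tag{6}
$$

and delete $i$. The result is a projector whose rank is lower by one. We iterate this step.

At rank $r$ there are $m=h+r$ active sites, where $h=L-N$. In Secs. III and IV and in Appendix A, the quantities $\nu=r/m$, $v$, $B$, $u$ and $t$ refer to the current projector. Define also

$$
d_j=\frac{G_{jj}}{\nu},\qquad\alpha=\frac1r-\frac1m,\qquad\lambda=\|B-J/m\| .
$$

The empirical law $\rho_r$ of the $d_j$ has mean one and variance $\sigma_r^2=\alpha u$.

A determinant is the product of its pivots, and $D=\prod_r m/r$. Hence

$$
z^2=\prod_{r=1}^Nd_{i_r},
$$

where $i_r$ is the site chosen at rank $r$. A zero pivot gives $z=0$.

The *uniform rule* chooses $i$ with probability $1/m$ and generates $\langle\cdot\rangle$. The *Born rule* chooses it with probability $d_i/m=G_{ii}/r$; this is the sampling algorithm of Ref. [8]. If $y$ is the logarithm of the product of the factors chosen so far, then $e^y$ is the likelihood ratio of the Born rule to the uniform rule.

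We write $X\lesssim X'$, or $X=\tilde O(X')$, if $|X|\le(\log L)^CX'$. An event is *overwhelming* if it fails with Born probability at most $\exp[-(\log L)^p]$. Here $p$ can be any number fixed in advance, and constants may depend on it. Put

$$
r_0=\lceil e^{\sqrt{\log L}}\rceil,\qquad c=\min(c_0/2,\,1/8),\qquad\Sigma=2\Lambda-2\log r_0 .
$$

The scale $r_0$ exceeds every power of $\log L$ and is smaller than every power of $L$. Also, $\log L-O(1)\le\Lambda\lesssim1$.

### B. The first steps

**Lemma 1.** *With overwhelming probability,*

$$
\max_{j,l}|(G-\nu\mathbb 1)_{jl}|\lesssim\nu r^{-1/2},\qquad\lambda\lesssim r^{-c}\qquad(r_0\le r\le N),\tag{7}
$$

*and $\sum_{r>r_0}\sigma_r^2=\Sigma+\tilde O(r_0^{-c})$.*

The proof is in Appendix A. Following a correlation matrix under random conditioning is in the spirit of localization schemes [9].

### C. The last steps

The last few factors fluctuate by order one and could put $\log z$ on a lattice. We exclude this by showing that they behave as for Gaussian vectors. The mechanism is related to the Gaussianity of low-dimensional projections [10] and to deep thermalization of free fermions [11].

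Let $w_j$ be the columns of the current projector, extended by zeros on deleted sites. They lie in its $r$-dimensional range. Let $g$ be a standard Gaussian vector in that range, and for even $k$ define

$$
T_k=h^{k/2-1}\sum_jw_j^{\otimes k}-\mathbb E\,g^{\otimes k}.
$$

Step (6) projects every tensor index orthogonally to $\hat w=w_i/\|w_i\|$. The Euclidean norm $\|T_k\|$ therefore never increases.

**Lemma 2.** *For each even $k$ there is $\eta_k>0$ such that, with overwhelming probability, $\|T_k\|\le L^{-\eta_k}$ at all ranks $r\le L^{\eta_k}$.*

*Proof.* We have $T_2=0$. Let $k\ge4$, assume the claim for $k-2$, and write $T=T_k$. Put $R=\lfloor L^\eta\rfloor$ with $\eta=\min(\eta_{k-2},1/k)$. We work at ranks $R^{1/(4k)}\le r\le R$, stopping if (7) or the induction hypothesis fails.

*Size of the tensor and its trace.* For $n\in\{k-2,k\}$ and $|f_j|\le1$, Eq. (7) gives

$$
\Big\|h^{n/2-1}\sum_jf_jw_j^{\otimes n}\Big\|^2\le h^{n-2}\sum_{j,l}G_{jl}^n\lesssim\frac{r^n}L+r^{n/2}\lesssim r^{n/2}.
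$$

Contracting one pair of indices gives

$$
\operatorname{tr}T=h^{k/2-2}\sum_j(hG_{jj}-r-k+2)\,w_j^{\otimes(k-2)}+(r+k-2)T_{k-2}.
$$

On active sites $hG_{jj}-r\lesssim\sqrt r$. Thus

$$
\|T\|^2\lesssim r^{k/2},\qquad\|\operatorname{tr}T\|^2\lesssim r^{k/2}.\tag{8}
$$

Every symmetric tensor of order $k$ also obeys

$$
(k-1)\|\operatorname{tr}T\|^2\le(r+k-2)\|T\|^2.\tag{9}
$$

Indeed, the adjoint of the trace is $A\mapsto\mathrm{Sym}(\mathbb 1\otimes A)$, and (9) follows by induction from

$$
\tbinom k2\|\mathrm{Sym}(\mathbb 1\otimes A)\|^2=(r+2k-4)\|A\|^2+\tbinom{k-2}2\|\operatorname{tr}A\|^2.
$$

*Distribution of the removed direction.* Under the Born rule, $\mathbb E\,\hat w\hat w^T=\mathbb 1/r$ on the range of $G$. For a traceless symmetric matrix $A$ on that range, the numbers $f_j=w_j^TAw_j$ sum to zero. Therefore

$$
\|f\|^2\le\|A\|_F\Big(\sum_{j,l}f_jf_lG_{jl}^2\Big)^{1/2}\le\|A\|_F\,(v\lambda+4\nu^2)^{1/2}\|f\|.
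$$

Since $\mathbb E(\hat w^TA\hat w)^2=\sum_jf_j^2/(rG_{jj})$ and $\nu=O(1/r)$ here, we obtain for general symmetric $A$

$$
\mathbb E(\hat w^TA\hat w)^2\le\frac{(\operatorname{tr}A)^2}{r^2}+\tilde O(r^{-1-c})\|A\|_F^2.\tag{10}
$$

*Contraction.* Assume $T\neq0$, since otherwise we are done, and let $\zeta=1-\|T'\|^2/\|T\|^2\ge0$. The projections on different indices commute, so inclusion–exclusion gives

$$
k\|T(\hat w)\|^2-\tbinom k2\|T(\hat w,\hat w)\|^2\le\zeta\|T\|^2\le k\|T(\hat w)\|^2.
$$

Here $\|T(\hat w)\|^2/\|T\|^2=\hat w^TA\hat w$ for a positive semidefinite $A$ of unit trace. Applying (10) to this $A$ and to the matrix slices of $T$ yields

$$
\mathbb E\zeta\ge\frac{\omega_r}r-\tilde O(r^{-1-c}),\qquad\mathbb E\zeta^2\lesssim r^{-1-c},\qquad\omega_r=k-\binom k2\frac{\|\operatorname{tr}T\|^2}{r\|T\|^2}.
$$

The conditional second moments sum to at most $L^{-\eta'}$ for some $\eta'>0$. Use $\mathbb Ee^{-s\zeta}\le\exp(-s\mathbb E\zeta+s^2\mathbb E\zeta^2/2)$ with $s=L^{\eta'}$. With overwhelming probability, $\sum\zeta\ge\sum\mathbb E\zeta-1$ on every interval of our ranks. Thus $\tau_r=\|T\|^2/r^{k/2}$ satisfies

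$$
\tau_{r'}\le C\tau_r\exp\Big[-\sum_{r'<n\le r}\frac{\omega_n-k/2}n\Big]\qquad(r'<r).\tag{11}
$$

By (9), $\omega_n\ge k/2-O(1/n)$ always. By (8), $\omega_n\ge k-1\ge k/2+1$ whenever $\tau_n\ge n^{-1/2}$.

If $\tau_n\ge n^{-1/2}$ held for all $\sqrt R\le n\le R$, Eqs. (8) and (11) would give $\tau_{\lceil\sqrt R\rceil}\lesssim R^{-1/2}$, a contradiction. So $\tau_n\le R^{-1/4}$ somewhere in this interval, and (11) preserves this bound up to a constant. At rank $\lceil R^{1/(4k)}\rceil$ we get $\|T\|^2\le CR^{-1/8}$. Monotonicity completes the proof, with $\eta_k=\eta/(5k)$. ∎

Let $\mu_r$ be the law of $\chi_r^2/r$. Contracting all indices of $T_{2n}$ shows that, for fixed $n$ and some $\eta>0$,

$$
\int x^n\,d\rho_r=\int x^n\,d\mu_r+O(L^{-\eta})\qquad(r\le r_0).\tag{12}
$$

By monotonicity, once the tensor bounds hold at rank $r_0$, Eq. (12) holds along *every* continuation with nonzero pivots.

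## IV. Derivation of the power law

### A. Comparison with independent factors

Let

$$
Y=\mathcal N(-\Sigma/2,\Sigma)+\sum_{r=1}^{r_0}\log(\chi_r^2/r),
$$

with all terms independent. We compare $\log z^2$ with $Y$ by Lindeberg replacement. To reach rare events, we use test functions for which the replacement errors are relative.

Fix $0<\theta<1$. Call a positive $C^3$ function $F$ *admissible* if

$$
\theta F\le F'\le F/\theta,\qquad|F''|,|F'''|\le F/\theta,\tag{13}
$$

$$
F(y)\le M_F(e^{\theta y}+e^y),\qquad M_F=e^{\Lambda/\theta}F(0).\tag{14}
$$

Set $F(-\infty)=0$.

**Lemma 3.** *Uniformly over admissible $F$, we have $\langle F(\log z^2)\rangle=(1+o(1))\,\mathbb EF(Y)$.*

*Proof.* For a law $\rho$ on $[0,\infty)$ with mean one, let $\mathcal K_\rho F(y)=\int F(y+\log x)\,d\rho(x)$. This operation preserves (13), and it preserves (14) with the same constant $M_F$.

Fix an even $n\ge\max(4,1/\theta)$. Use Taylor's formula for $|x-1|\le1/2$, and $F(y+\log x)\le F(y)\max(x^\theta,x^{1/\theta})$ elsewhere. This gives

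$$
\mathcal K_\rho F=F+\tfrac12\mathrm{Var}(\rho)(F''-F')+O\Big(F\int\big(|x-1|^3+|x-1|^n\big)\,d\rho\Big).\tag{15}
$$

*Ranks $r\le r_0$.* We claim that (12) implies $\mathcal K_{\rho_r}F=(1+O(\epsilon_r))\mathcal K_{\mu_r}F$ for all $F$ obeying (13), where $\sum_r\epsilon_r$ can be made arbitrarily small. Note that $\mathcal K_{\mu_r}F$ is bounded below by a constant times $F$, uniformly in $r$.

Fix a large $R$. For $r>R$, Eqs. (12) and (15) give $\epsilon_r\le C(r^{-3/2}+L^{-3\eta/4})$. These terms sum to $O(R^{-1/2})+o(1)$.

For $r\le R$, the functions $x\mapsto F(y+\log x)/F(y)$ are equicontinuous on compact subsets of $[0,\infty)$ and are bounded by $1+x^n$. The law $\mu_r$ is determined by its moments. Hence (12), for a sufficiently large fixed number of moments, gives $\epsilon_r\le R^{-2}$ for large $L$. This proves the claim.

By induction on the rank, given the tensor bounds at rank $r_0$, the conditional uniform average of $F(\log z^2)$ equals

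$$
\big(1+O(R^{-1/2})+o(1)\big)\tilde F(y),\qquad\tilde F=\mathcal K_{\mu_{r_0}}\cdots\mathcal K_{\mu_1}F.\tag{16}
$$

*Ranks $r>r_0$.* Put $\tilde F_s(y)=\mathbb E\tilde F(y+\mathcal N(-s/2,s))$, and define the remaining variance

$$
s_r=\Sigma+r_0^{-c/2}-\sum_{r'>r}\sigma_{r'}^2 .
$$

Stop at the first rank where (7) fails or $s_{r-1}<0$, and at $r_0$ otherwise.

Before stopping, apply (15) both to $\rho_r$ and to the mean-one log-normal law with log-variance $\sigma_r^2$. Their variances agree up to $\tilde O(r^{-2})$, so

$$
\mathcal K_{\rho_r}\tilde F_{s_{r-1}}=\big(1+\tilde O(r^{-3/2})\big)\tilde F_{s_r}.
$$

These errors are summable. The uniform average of the stopped value $\tilde F_{s_r}(y)$ is therefore $(1+o(1))\tilde F_{s_N}(0)=(1+o(1))\mathbb EF(Y)$.

Call a path good if it reaches $r_0$ with $s_{r_0}\le2r_0^{-c/2}$ and with the required tensor bounds. On good paths $\tilde F_{s_{r_0}}=(1+o(1))\tilde F$, and (16) applies.

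By Lemmas 1 and 2, the other paths have Born probability $\pi\le\exp[-(\log L)^p]$. On them, both the stopped value and the conditional average of $F(\log z^2)$ are at most $M_F(e^{\theta y}+e^y)$. Since $e^y$ is the likelihood ratio, Jensen's inequality bounds their contribution by $2M_F\pi^\theta$.

On the other hand, $Y\ge-C\Lambda$ with probability at least $1/2$, so (13) gives $\mathbb EF(Y)\ge F(0)e^{-C'\Lambda}$. The bad paths are thus negligible when $p$ is large. Let $L\to\infty$ and then $R\to\infty$. ∎

### B. Moments and local counts

Directly from the definition of $Y$,

$$
\mathbb Ee^{qY}=e^{q(q-1)\Lambda}\Psi_{r_0}(q).
$$

Lemma 3 with $F(y)=e^{qy}$ proves (3).

Now let $\varepsilon\le q\le1/\varepsilon$ and $y_0=(2q-1)\Lambda$. Let $p_q$ be the density of $Y$ after tilting by $e^{qY}$. Its characteristic function is

$$
e^{isy_0-s^2\Lambda}\,\Psi_{r_0}(q+is)/\Psi_{r_0}(q).
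$$

The Gaussian part of $Y$ bounds its modulus by $e^{-\Sigma s^2/2}\le e^{-\Lambda s^2/2}$. Fourier inversion and dominated convergence give, uniformly in $q$,

$$
\sup p_q=O(\Lambda^{-1/2}),\qquad p_q(y_0+s)=\frac{1+o(1)}{\sqrt{4\pi\Lambda}}\quad\text{for bounded }s.\tag{17}
$$

Consider

$$
F_0(y)=\big[e^{-\varepsilon(y-y_0)/2}+e^{-2(y-y_0)/\varepsilon}\big]^{-1}.
$$

It is admissible for a small $\theta$ depending only on $\varepsilon$. Since $e^{-qy_0}\mathbb Ee^{qY}=\Psi_{r_0}(q)e^{-q^2\Lambda}$, Eq. (17) gives $\mathbb EF_0(Y)=O(e^{-q^2\Lambda}\Lambda^{-1/2})$.

For any fixed smooth $f$ of compact support, adding a small fixed multiple of $f(y-y_0)$ to $F_0$ gives another admissible function, after decreasing $\theta$. Apply Lemma 3 to both functions and subtract. With (17), this yields

$$
\langle f(\log z^2-y_0)\rangle=\frac{\Psi(q)e^{-q^2\Lambda}}{\sqrt{4\pi\Lambda}}\Big[\int f(s)e^{-qs}\,ds+o(1)\Big].
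$$

Approximate the indicator of $[0,2\log\beta]$ from above and below, and substitute $z=e^{(y_0+s)/2}$. The result is (2), which completes the proof of Theorem 2. ∎

## V. Context & Conclusions

Typical eigenstates of the free-fermion chain obey the power law proposed in Ref. [1], and the exponent is exactly $-2$. The Hamiltonian enters the asymptotic distribution only through the mean orbital kurtosis $\mathcal I$. Real Haar-random orbitals have $\mathcal I\to3$, so the clean chain differs from that ensemble by a shift of $-3/4$ in $\Lambda$.

Appendix B needs only two properties of the orbitals, and both pass to tensor products. The results therefore also hold for hypercubic boxes with equal sides in any fixed dimension, in the product eigenbasis.

Several questions remain.

(1) Free bosons and the interacting XXZ chain have no closed update like (6), and our proof does not cover them.

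(2) States at nonzero energy density, or in a strong potential, need not be flat. Their exponent is not determined here.

(3) We do not control bins below $z=L^{-1/2+\varepsilon}$ or superpolynomially large amplitudes. The latter would be needed to extend (3) to $q>1$.

## Appendix A: Persistence of flatness

We prove Lemma 1. Write $\Delta$ for the change in one step and $\mathbb E$ for the conditional Born average. Put $x=G/\nu-\mathbb 1$, $\delta_j=x_{jj}$ and $\gamma=1/r-2/m$. Then

$$
\alpha=\gamma+\frac1m,\qquad\frac{\nu}{\nu'}=1+\alpha+O(r^{-2}),\qquad \frac v{v'}=1+\gamma+O(r^{-2}).
$$

Stop at the first rank where $\max|x_{jl}|>(\log L)^{a_1}r^{-1/2}$, with $a_1=a_0+p+1$. Until then, $G^2=G$ gives

$$
B_{jl}\lesssim\frac1m,\qquad\sum_lB_{jl}=1+\frac\gamma\alpha\delta_j+O(\delta_j^2).\tag{A1}
$$

In particular, $\|B\|\le1+\tilde O(r^{-1/2})$ and $\|B\|_F\lesssim1$.

We use Freedman's inequality [12]. For a martingale with increments bounded by $K_0$, the probability that it deviates by $s$ while its conditional variances sum to at most $V_0$ is at most $2\exp[-s^2/(2V_0+2K_0s/3)]$.

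Write $\Delta F\simeq\Phi$ if $\Delta F=\Phi+\xi+\tilde O(r^{-1-c})$, where

$$
\mathbb E\xi=0,\qquad\xi\lesssim r^{-1/2},\qquad\mathbb E\xi^2\lesssim r^{-1-2c}.
$$

Such errors, summed from rank $N$ to rank $r$ with deterministic weights in $[0,1]$, are $\tilde O(r^{-c})$ with overwhelming probability. Union bounds over sites and ranks are understood.

### 1. Update of $B$

Let $a$ and $b$ be the $i$th columns of $G$ and $B$, with $a_i=b_i=0$. By (6), $B'$ is $(v/v')(B+M)$ with site $i$ deleted, where $M_{jj}=0$ and

$$
M_{jl}=-\frac{2a_jG_{jl}a_l}{vG_{ii}}+\frac{v\,b_jb_l}{G_{ii}^2}\qquad(j\ne l).\tag{A2}
$$

If a tracked quantity carries the label $i$, we apply its update formula once more and then discard it. Averages thus run over all active $i$.

The off-diagonal part $G^\circ$ of $G$ has norm at most one. Hence $\|M\|\lesssim1/r$. The entries of the two terms in (A2) are $\tilde O(m^{-1}r^{-1/2})$ and $\tilde O(m^{-1}r^{-1})$, respectively. Using $\sum_{i\ne j,l}G_{ji}G_{il}=G_{jl}(1-G_{jj}-G_{ll})$, we find

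$$
\mathbb EM=-2\gamma B+\alpha B^2+\text{error},\tag{A3}
$$

where the error has absolute row sums $\tilde O(r^{-3/2})$.

### 2. The norm $\lambda$

Let $t_k=\operatorname{tr}B^k$. The bounds above give

$$
\operatorname{tr}(B+M)^4=t_4+4\operatorname{tr}B^3M+\tilde O(r^{-2}).
$$

Deleting $i$ removes the closed walks through $i$. Their total weight is $4(B^4)_{ii}+\tilde O(1/(mr))$, since walks visiting $i$ twice contribute $\tilde O(m^{-2})$. Hence $\Delta t_4\lesssim1/r$, and (A3) gives

$$
\mathbb E\Delta t_4=4\alpha(t_5-t_4)+\tilde O(r^{-3/2})\le\tilde O(r^{-3/2}),
$$

because $t_5\le\|B\|t_4$. With overwhelming probability, $t_4$ therefore exceeds its initial value by at most $\tilde O(r^{-1/2})$.

By (A1), $t_4=1+\operatorname{tr}(B-J/m)^4+\tilde O(r^{-1/2})$. Initially the last trace is $\tilde O(L^{-2c_0})$. Thus $\lambda\lesssim r^{-c}$. From now on we also stop if this bound fails.

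### 3. Fourth moments of the entries

Let $g_j=m(B^2)_{jj}$. Its update is

$$
g_j'=(m-1)(v/v')^2\Big[\sum_l(B+M)_{jl}^2-b_j^2\Big].
$$

Up to errors $\tilde O(m^{-1}r^{-3/2})$,

$$
\mathbb E\sum_lM_{jl}^2=4\alpha(B^3)_{jj},\qquad\mathbb Eb_j^2=g_j/m^2.
$$

Combining these with (A3) gives

$$
\mathbb E\Delta g_j=\alpha\big[6m(B^3)_{jj}-2g_j\big]+\tilde O(r^{-3/2}).
$$

Replacing the middle factor of $B^3$ by $J/m$ shows that $m(B^3)_{jj}=1+\tilde O(r^{-c})$.

All terms of $\Delta g_j$ are $\tilde O(1/r)$ except

$$
-\frac{4m\,a_j(G^\circ f)_i}{vG_{ii}},\qquad f_l=B_{jl}G_{jl}.
$$

Here $\|f\|^2\lesssim\nu/m^2$. The bounds $|(G^\circ f)_i|\le\sqrt{G_{ii}}\|f\|$ and $\|G^\circ f\|\le\|f\|$ show that this term is $\tilde O(r^{-1/2})$ and has mean square $\tilde O(r^{-2})$. Therefore

$$
\Delta g_j\simeq\alpha(6-2g_j).
$$

Solving this recursion gives $g_j\le C(\log L)^{2a_0}$, with $C$ independent of $a_1$.

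The quantity $t$ is the mean of the $g_j$. Deleting one site changes this mean by $\tilde O(1/m)$, with conditional expectation $\tilde O(m^{-1}r^{-1/2})$. So

$$
\Delta t\simeq\alpha(6-2t).\tag{A4}
$$

### 4. The entry bound

The update of $x$ is

$$
(x'+\mathbb 1)_{jl}=\frac\nu{\nu'}\Big[(x+\mathbb 1)_{jl}-\frac{a_ja_l}{\nu G_{ii}}\Big].
$$

The subtracted term has mean $x_{jl}(1-G_{jj}-G_{ll})/r$ for $j\ne l$, and mean $d_j(\alpha-\delta_j/m)$ for $j=l$. It is $\tilde O(1/r)$, with mean square at most $Cr^{-2}\max_jg_j$. In both cases,

$$
|\mathbb E\Delta x_{jl}|\le C|x_{jl}|/m+Cr^{-2}.
$$

Since $\sum_r1/m=O(1)$, Freedman's and Gronwall's inequalities give, with overwhelming probability,

$$
|x_{jl}|\le C(\log L)^{a_0+(p+1)/2}r^{-1/2}+\tilde O(1/r).
$$

This holds up to and including the stopping rank, and it lies below the threshold for $r\ge r_0$. The process therefore reaches $r_0$, which proves (7).

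### 5. The accumulated variance

We have $u=(r/h)\sum_j\delta_j^2$, $\sum_j\delta_j=0$, and

$$
\Delta\delta_j=\alpha(d_j-mb_j/d_i)+\tilde O(r^{-2}).
$$

Expanding the square and using $\alpha mr/h=1$,

$$
\Delta u=-\frac ur-\frac rh\delta_i^2+2\alpha u-\frac{2(B\delta)_i}{d_i}+\alpha(g_i-1)+\tilde O(r^{-3/2}).
$$

Up to $\tilde O(r^{-3/2})$, the three random terms have means $-u/m$, $-2\gamma u$ and $\alpha(t-1)$. The second of these uses (A1). The term containing $B\delta$ is $\tilde O(r^{-1/2})$, with mean square $O(\lambda^2\sigma_r^2)\lesssim r^{-1-2c}$. The other terms are $\tilde O(1/r)$. Hence

$$
\Delta u\simeq\alpha(t-1-u).\tag{A5}
$$

Equations (A4) and (A5) imply

$$
\Delta(t-3)\simeq-2\alpha(t-3),\qquad\Delta(u+t-5)\simeq-\alpha(u+t-5),\qquad\Delta(u+t/2)\simeq2\alpha-\sigma_r^2 .
$$

Since $\prod_{r>r_0}(1-\alpha)=O(r_0/L)$, the first two relations give $t=3$ and $u=2$ at rank $r_0$, up to $\tilde O(r_0^{-c})$. Summing the third gives

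$$
\sum_{r>r_0}\sigma_r^2=2\log\frac{Nh}{Lr_0}+\Big(u+\frac t2\Big)_{r=N}-\frac72+\tilde O(r_0^{-c})=\Sigma+\tilde O(r_0^{-c}).\qquad∎
$$

## Appendix B: Eigenstates of the chain

Let $W_{j\kappa}=\phi_\kappa(j)^2$, a doubly stochastic matrix. We first prove

$$
\max_j\sum_\kappa\phi_\kappa(j)^4\le C/L,\qquad\|W-J/L\|\le CL^{-c_1}\tag{B1}
$$

with $c_1=1/16$. We then deduce Theorem 1 from (B1) alone. The first bound implies $\mathcal I=O(1)$. For $U=0$, the sine orbitals give $\mathcal I=3/2+O(1/L)$.

### 1. Single-particle estimates

Let $H_1$ and $H_0$ be the single-particle Hamiltonians with and without the potential. For $s\ge1/L$, the resolvent identity gives

$$
\|(H_1-E-is)^{-1}|j\rangle\|\le C\|(H_0-E-is)^{-1}|j\rangle\|.
$$

The free orbitals have squared entries at most $2/(L+1)$, and an interval of length $s$ contains $O(L\sqrt s)$ free levels. Hence

$$
\sum_{|E_\kappa-E|\le s}\phi_\kappa(j)^2\le C\sqrt s.\tag{B2}
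$$

For an orbital $\phi$ of energy $E$, set $y_j=\phi(j)^2$ and $Q_j=y_j-\phi(j+1)\phi(j-1)$, with $\phi(0)=\phi(L+1)=0$. The eigenvalue equation gives

$$
Q_{j+1}-Q_j=(V_{j+1}-V_j)\phi(j)\phi(j+1),
$$

so $Q$ is constant up to $O(L^{-2})$. It also gives

$$
y_{j+1}+y_{j-1}-[(E-V_j)^2-2]\,y_j=2Q_j.\tag{B3}
$$

This holds on the ring $\mathbb Z_{L+1}$ if we set $y_0=0$ and $2Q_0=Q_1+Q_L$.

Suppose $s=2-|E|\ge C'/L$, with $C'$ large. Summing (B3) gives $Q_j\le Cs/L$. On the other hand,

$$
Q_j=y_j+y_{j+1}-(E-V_j)\phi(j)\phi(j+1)\ge sy_j/4 .
$$

Thus $y_j\le C/L$. By (B2), the remaining orbitals have total weight $O(L^{-1/2})$ at each site. This proves the first bound in (B1).

Let $\bar y^\kappa$ be $y^\kappa$ minus its mean on the ring. By (B3), it is an eigenvector of the ring's adjacency matrix with eigenvalue $E_\kappa^2-2$, up to an error of norm $C\|y^\kappa\|/L$. The Gram matrix $\Gamma=W^TW-J/(L+1)$ of these vectors therefore satisfies

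$$
|E_\kappa^2-E_{\kappa'}^2|\,|\Gamma_{\kappa\kappa'}|\le C\|y^\kappa\|\|y^{\kappa'}\|/L.
$$

The entries with $|E_\kappa^2-E_{\kappa'}^2|\ge L^{-1/2}$ have Frobenius norm $O(\mathcal IL^{-1/2})$. For the other entries, $|E_{\kappa'}|$ lies within $L^{-1/4}$ of $|E_\kappa|$, so (B2) bounds their absolute row sums by $CL^{-1/8}$. Hence $\|W-J/L\|^2\le CL^{-1/8}$, which completes (B1).

### 2. Typical many-body states

Take independent Bernoulli occupations $n_\kappa$ of mean $\nu=N/L$. The event $\sum n_\kappa=N$ has probability at least $1/(L+1)$, and conditioning on it gives the uniform law on eigenstates. It therefore suffices to obtain superpolynomially small failure probabilities before conditioning.

Put $\tilde G=\sum_\kappa(n_\kappa-\nu)\phi_\kappa\phi_\kappa^T$. Hoeffding's inequality and (B1) give the first condition in (4), with $a_0=1$.

For the second condition we use the matrix bounded-difference inequality [13]. Suppose that changing the $\kappa$th variable changes a symmetric $L\times L$ matrix by a matrix whose square is at most $A_\kappa^2$. Then the matrix deviates from its mean by $s$ in norm with probability at most $2L\exp(-s^2/(8\|\sum A_\kappa^2\|))$.

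The entrywise square of $\tilde G$ has mean $vWW^T$. Changing $n_\kappa$ changes it by $\Phi_\kappa Z\Phi_\kappa$, where $\Phi_\kappa=\mathrm{diag}(\phi_\kappa)$ and $\|Z\|\le2$. By (B1), we may take $A_\kappa^2=CL^{-1/2}\Phi_\kappa^2$, and $\sum\Phi_\kappa^2=\mathbb 1$. Choose $s=L^{-1/8}$ and remove the diagonal, which is $\tilde O(1/L)$. This gives the second condition in (4).

It remains to evaluate $u$ and $t$. When $\sum n_\kappa=N$, we have $u=\|(W-J/L)(n-\nu)\|^2/v$. Under the product measure, this quadratic form has mean $\mathcal I-1$ and variance $O(L^{-2c_1})$.

For $t=v^{-2}\sum_{j\ne l}\tilde G_{jl}^4$, the fourth-moment formula for independent sums gives

$$
\mathbb Et=3\|WW^T\|_F^2+O(L^{-1/2})=3+O(L^{-2c_1}+L^{-1/2}).
$$

Let $Z_{jl}=\tilde G_{jl}^3$ for $j\ne l$, and $Z_{jj}=0$. Changing $n_\kappa$ changes $t$ by at most a constant times

$$
|\phi_\kappa^TZ\phi_\kappa|+\sum_{j,l}\tilde G_{jl}^2W_{j\kappa}W_{l\kappa}+\Big(\sum_jW_{j\kappa}^2\Big)^2 .
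$$

For each of the three terms, the mean squares sum over $\kappa$ to $O(1/L)$. This uses $\sum_\kappa(\phi_\kappa^TZ\phi_\kappa)^2\le\|Z\|_F^2$, the bound $\mathbb E\tilde G_{jl}^{2k}=O(L^{-k})$, and (B1). The Efron–Stein inequality gives $\mathrm{Var}\,t=O(1/L)$.

By hypercontractivity [14], a polynomial of degree at most four in these Bernoulli variables deviates from its mean by $s$ standard deviations with probability at most $Ce^{-\sqrt s/C}$. Outside a superpolynomially small set, we therefore have $u=\mathcal I-1$ and $t=3$, up to a negative power of $L$. Substitution in (5) gives (1), and Theorem 1 follows. ∎
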